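\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\MP}{\mathcal P}
\newcommand{\MQ}{\mathcal Q}
\newcommand{\MC}{\mathcal C}
\newcommand{\MA}{\mathcal A}
\newcommand{\MB}{\mathcal B}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\height}{height}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{remark}[theorem]{Remark}

\title{Simple polyominoes and closed paths are Knutson}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koley, Kotal and Veer proved that the ideals of closed path, weakly closed path, simple thin and ladder polyominoes are Knutson, and therefore radical. We give a short proof of this theorem. One local rule handles both kinds of paths. One rank computation handles every simple polyomino, and in fact the toric ideal of every chordal bipartite graph.
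\end{abstract}

\maketitle

\section{Introduction}

A polyomino is a finite set of lattice squares connected through their edges. Qureshi \cite{Q} attached to a polyomino $\MP$ the ideal $I_\MP$ of its inner $2$-minors, and much of the later work asks when this ideal is prime or radical; see the survey \cite{NQ}. It is prime when $\MP$ is simple, that is, has no holes \cite{HM,QSS}. It need not be prime for closed paths \cite{CN} or weakly closed paths \cite{CNU}, which have one hole.

Knutson ideals, which originate in \cite{K} and were named in \cite{CV}, offer a route to radicality that does not require primality. Determinantal ideals of generic matrices \cite{S2} and ladder determinantal ideals \cite{DMNSV} are Knutson. Koley, Kotal and Veer \cite{KKV} proved that \emph{the ideals of closed path, weakly closed path, simple thin and ladder polyominoes are Knutson.} Each family has its own argument there. Closed paths rest on three earlier theorems: their ideals are of K\"onig type \cite{DN}, radical \cite{CNU2} and unmixed \cite{CNV}. Weakly closed paths require a case analysis of vertex labellings. Simple thin polyominoes are treated by an induction refining that of Herzog and Hibi \cite{HH}, and ladders by a pairing of the permutations in a determinant.

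In this article we replace these four arguments by two. For both kinds of paths (Theorem~\ref{thm:paths}), we select one minor for each cell by passing an unused vertex along the path. The idea of selecting minors with coprime initial terms comes from \cite{HH,DN,KKV}. Our simplification is that a single rule makes the selection, that the monomial order is given by a formula, and that radicality and unmixedness are not needed as input.

For the other two families we prove more: every simple polyomino is Knutson (Theorem~\ref{thm:simple}). To our knowledge this is new. As in \cite{K,S2,KKV}, we multiply determinants taken along anti-diagonals and pass to minimal primes, and the induction is modelled on that of \cite[Theorem 4.1]{KKV}. The new step is to form the anti-diagonals after reordering the rows and columns. Each determinant then lies in the required ideals because it has a large block of rank one. The two arguments quote only Theorems~\ref{thm:QSS} and~\ref{thm:gamma}, neither of which concerns Knutson ideals.

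Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:paths} and~\ref{sec:simple} prove the theorem. Section~\ref{sec:more} is a supplement, which recovers the Knutson property and the Gr\"obner bases for the two further families in \cite{KKV}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polyominoes}
A \emph{cell} is a closed unit square with vertices in $\mathbb N^2$, and $\mathbb N^2$ is ordered componentwise. Let $\MP$ be a finite collection of cells with vertex set $V(\MP)$, let $K$ be any field, and let $S=K[x_v: v\in V(\MP)]$. An \emph{inner interval} is a rectangle made of cells of $\MP$. If its lower left and upper right (\emph{diagonal}) corners are $a,b$ and its other (\emph{anti-diagonal}) corners are $c,d$, then its \emph{inner minor} is $x_ax_b-x_cx_d$. These minors generate $I_\MP$. For $\MQ\subseteq\MP$ we regard $I_\MQ$ as an ideal of $S$.

A polyomino is \emph{simple} if the cells outside it are connected through edges. A collection is \emph{thin} if it contains no $2\times2$ square of cells. A \emph{ladder polyomino} is one whose rows have no gaps and in which no row begins further left than the row beneath it. Since its rows have no gaps, it is simple.

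\begin{definition}\label{def:paths}
Let $A_0,\dots,A_{n-1}$ be distinct cells, with $n\ge6$ and indices taken modulo $n$. Suppose that $A_{i-1}$ and $A_i$ share an edge for $1\le i\le n-1$, and that $A_i\cap A_j=\varnothing$ unless $i-j\equiv0,\pm1,\pm2$. The cells form a \emph{closed path} if $A_{n-1}\cap A_0$ is an edge, and a \emph{weakly closed path} if it is a vertex.
\end{definition}

An \emph{edge interval} of $\MP$ is a horizontal or vertical segment made of edges of cells of $\MP$. Each vertex of $\MP$ lies on one maximal vertical and one maximal horizontal edge interval. So $V(\MP)$ is the edge set of a bipartite graph $G(\MP)$ whose nodes are the maximal edge intervals. The \emph{toric ideal} of a bipartite graph with edge set $E\subset\mathbb N^2$ is the kernel of $K[x_e:e\in E]\to K[s_i,t_j]$, $x_{ij}\mapsto s_it_j$. The graph is \emph{chordal bipartite} if each cycle of length at least six has a chord.

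\begin{theorem}\label{thm:QSS}
Let $\MP$ be a simple polyomino. Then $G(\MP)$ is chordal bipartite and $I_\MP$ is its toric ideal \cite[Lemma 2.1, Theorem 2.2]{QSS}. The height of the prime ideal $I_\MP$ is the number $|\MP|$ of cells \cite{HQS,HM}.
\end{theorem}

Call a finite set $E\subset \mathbb N^2$ \emph{$\Gamma$-free} if, for $i'<i$ and $j'<j$,
\[
(i,j),\ (i',j),\ (i,j')\in E\quad\Longrightarrow\quad(i',j')\in E.
\]
This is the usual notion for $0$--$1$ matrices, with the rows and columns listed in reverse. The following theorem is classical.

\begin{theorem}[\cite{HKS,L}]\label{thm:gamma}
The two sides of a chordal bipartite graph can be numbered so that its edge set is $\Gamma$-free.
\end{theorem}

\subsection{Knutson ideals}
Let $f\in S$ have a squarefree initial term for some monomial order. Let $\MC_f$ be the smallest family of ideals that contains $(f)$ and is closed under sums, intersections and $I\mapsto I:J$ for arbitrary ideals $J$. Its members are called \emph{Knutson ideals}. It is convenient to put $0$ in $\MC_f$ as well, which creates no other new members. A minimal prime of $I$ has the form $I:(h)$, so $\MC_f$ contains the minimal primes of its members. Knutson ideals are radical, and a union of Gr\"obner bases of members of $\MC_f$, for the given order, is a Gr\"obner basis of their sum \cite{K,S1}. We use the latter fact only in Section~\ref{sec:more}.

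The next observation also underlies the proofs in \cite{KKV}.

\begin{lemma}\label{lem:basic}
Let $f=g_1\cdots g_s$ be a product of nonconstant polynomials with $\ini(f)$ squarefree. A prime ideal $\mathfrak p$ belongs to $\MC_f$ in each of the following cases.
\begin{enumerate}
\item It has height $h$ and contains $h$ of the $g_k$.
\item It contains a prime $\mathfrak q\in\MC_f$ with $\height\mathfrak p\le\height\mathfrak q+1$, and some $g_k$ lies in $\mathfrak p\setminus\mathfrak q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(g_k)=(f):(f/g_k)\in\MC_f$. In (1), the $h$ factors have pairwise coprime initial terms, so they generate an ideal of height $h$, and $\mathfrak p$ is minimal over it. In (2), $\mathfrak p$ is minimal over $\mathfrak q+(g_k)$.
\end{proof}

\section{Closed paths and weakly closed paths are Knutson}\label{sec:paths}

We first reduce the problem to a choice of vertices. A \emph{marking} of $\MP$ assigns to each cell $A$ an inner interval $R_A$ and a pair of opposite corners of $R_A$, so that
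\begin{enumerate}
\item[(i)] either $R_A=A$, or $R_A$ is a domino $A\cup B$ with $R_B=B$;
\item[(ii)] the pairs assigned to different cells are disjoint.
\end{enumerate}

\begin{proposition}\label{prop:marking}
If $\MP$ has a marking, then $I_\MP$ is Knutson.
\end{proposition}

\begin{proof}
Put $\phi(A)=\pm1$ if $R_A=A$ and $\phi(A)=\pm2$ otherwise, with the plus sign exactly when the marked corners of $R_A$ are diagonal. Give $x_v$ the weight $\omega(v)=\sum\phi(C)$, summed over the cells $C\in\MP$ whose upper right vertex is $\le v$. If $R$ is an inner interval with minor $x_ax_b-x_cx_d$, then
\[
\omega(a)+\omega(b)-\omega(c)-\omega(d)=\sum_{C\subseteq R}\phi(C).
\]
For $R=R_A$ this number has the sign of $\phi(A)$, by (i). Order monomials by degree, then by weight, then lexicographically. The initial monomial of the minor $g_A$ of $R_A$ is then the product of the two marked variables. By (ii), $f=\prod_A g_A$ has a squarefree initial term.

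For an inner interval $J$, let $\MQ$ be the union of the $R_A$ over the cells $A$ of $J$. This is a rectangle with some cells attached along its sides, hence a simple polyomino. By (i), $R_A\subseteq\MQ$ for every cell $A$ of $\MQ$. So the prime $I_\MQ$, of height $|\MQ|$, contains $|\MQ|$ factors of $f$, and $I_\MQ\in\MC_f$ by Lemma~\ref{lem:basic}(1). As $J$ varies, these ideals sum to $I_\MP$.
\end{proof}

\begin{theorem}\label{thm:paths}
If $\MP$ is a closed path or a weakly closed path, then $I_\MP$ is Knutson.
\end{theorem}

\begin{proof}
We construct a marking. Let $N_i$ be the set of vertices of $A_i$ that are not in $A_{i-1}$. When $D_i=A_{i-1}\cup A_i$ is a domino, $N_i$ consists of the two ends of one of its short sides, and we use the following rule.
\begin{quote}
Given $u_{i-1}\in N_{i-1}$, write $N_i=\{u_i,w_i\}$ with $u_i$ on the same long side of $D_i$ as $u_{i-1}$. Assign to $A_i$ the pair $\{u_{i-1},w_i\}$ and the rectangle $R_i$ that it spans.
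\end{quote}
Thus $R_i=A_i$ if $u_{i-1}\in A_i$, and $R_i=D_i$ otherwise. In particular, $R_i=A_i$ if the path goes straight through $A_{i-1}$.

\emph{Closed paths.} The rule defines maps $N_{i-1}\to N_i$, $u_{i-1}\mapsto u_i$. The path turns at some cell $A_{i-1}$. There $N_{i-1}$ lies on one long side of $D_i$, so the map is constant. Hence the composite $N_0\to N_0$ around the path is constant and has a fixed point. Starting from it, we obtain vertices $u_i$ that obey the rule for all $i$ modulo $n$.

The set $N_i$ misses $A_{i-1}$ and $A_{i-2}$, and cells at cyclic distance at least three are disjoint. So the $N_i$ are pairwise disjoint, which gives (ii). For (i), suppose that $R_i$ and $R_{i+1}$ are both dominoes. Then the path turns at $A_{i-1}$ and at $A_i$, so $A_{i-2}$ and $A_{i+1}$ are attached to long sides of $D_i$. Since $u_{i-1}\notin A_{i-2}$ and $u_i\notin A_{i+1}$, neither is attached to the side through $u_{i-1}$ and $u_i$. They are therefore on the same side, and they meet. This contradicts Definition~\ref{def:paths}.

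\emph{Weakly closed paths with $A_{n-1}\cap A_1=A_{n-2}\cap A_0=\varnothing$.} Let $u_0$ be the vertex of $A_0$ opposite to $A_{n-1}\cap A_0$. Put $R_0=A_0$, mark the other two vertices of $N_0$, and apply the rule for $i=1,\dots,n-1$. Since $u_0\in A_1$, we have $R_1=A_1$. The preceding paragraph now proves (i) and (ii) without change.

\emph{The remaining weakly closed paths.} These are excluded in \cite{CNU}, but the definition in \cite{KKV} allows them. After reversing the numbering if necessary, $A_1$ meets $A_{n-1}$, and then these two cells share an edge. So $A_1,\dots,A_{n-1}$ is a closed path (its length is even, hence at least six), and we mark it as above. Since $A_{n-2}\cap A_1=A_{n-1}\cap A_2=\varnothing$, the cells $A_{n-2},A_{n-1},A_1,A_2$ lie in a line. Hence $R_1=A_1$ and $R_2=A_2$, and the two vertices of $A_0$ outside $A_1$ lie in no other cell. Let $\{a,c\}$ be the pair of $A_1$, with $c\in A_0$. Assign to $A_1$ instead the domino $A_1\cup A_0$, with $a$ and its opposite corner. Assign to $A_0$ the cell $A_0$, with $c$ and its opposite corner. This is a marking of $\MP$.
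\end{proof}

\section{Simple polyominoes are Knutson}\label{sec:simple}

\begin{theorem}\label{thm:simple}
The toric ideal of a chordal bipartite graph is Knutson. Consequently $I_\MP$ is Knutson for every simple polyomino $\MP$, and in particular for simple thin and ladder polyominoes.
\end{theorem}

By Theorems~\ref{thm:QSS} and~\ref{thm:gamma}, it suffices to treat the toric ideal of a $\Gamma$-free set $E$. Let $S=K[x_e:e\in E]$. For $F\subseteq E$, let $T_F\subseteq S$ be the extension of the toric ideal of $F$. It is prime, and its height is $|F|$ minus the rank of the exponent vectors of the monomials $s_it_j$, $(i,j)\in F$. So adding a point to $F$ raises the height by at most one.

A \emph{minor of $F$} is a binomial $x_{i'j'}x_{ij}-x_{i'j}x_{ij'}$ with $i'<i$, $j'<j$ and all four points in $F$. Its \emph{top} is $(i,j)$, and its \emph{anti-diagonal monomial} is $x_{i'j}x_{ij'}$. We use the lexicographic order in which $x_{ij}>x_{kl}$ if $i<k$, or if $i=k$ and $j>l$. It makes the anti-diagonal monomials initial. The first lemma is due to Ohsugi and Hibi \cite{OH}; we include a proof.

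\begin{lemma}\label{lem:GB}
If $F$ is $\Gamma$-free, its minors form a Gr\"obner basis of $T_F$ for any order that makes their anti-diagonal monomials initial.
\end{lemma}

\begin{proof}
Let $u\neq v$ be monomials in the variables of $F$ with the same image in $K[s_i,t_j]$. It suffices to show that one of them is divisible by an anti-diagonal monomial. We may assume that they are coprime. Among the variables dividing $uv$, choose $x_{ij}$ with $i$ largest, and then with $j$ largest. Say it divides $u$. Comparing the exponents of $s_i$ and $t_j$, we see that $v$ is divisible by $x_{i'j}x_{ij'}$ for some $i'<i$ and $j'<j$. This is the anti-diagonal monomial of a minor of $F$, since $F$ is $\Gamma$-free.
\end{proof}

\begin{discussion}\label{disc}
For each $e=(i,j)\in E$ that is the top of a minor, take the largest $i'<i$ and $j'<j$ with $(i',j),(i,j')\in E$, and draw an arrow $(i',j)\to(i,j')$. The point $e$ is the next point of $E$ to the right of the tail, and also the next point of $E$ above the head. So at most one arrow leaves each point, and at most one enters it. The arrows therefore partition $E$ into \emph{chains}
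\[
(i_1,j_1)\to\cdots\to(i_r,j_r),\qquad i_1<\dots<i_r,\quad j_1>\dots>j_r,\quad r\ge1 .
\]
The arrows of this chain come from the points $e_t=(i_{t+1},j_t)$, $1\le t<r$, which are pairwise incomparable. Moreover,
\begin{equation}\label{eq:hess}
(i_a,j_b)\in E\quad\text{whenever } a\le b+1 .
\end{equation}
This is clear for $b-a\in\{-1,0\}$. For $b>a$ it follows by induction on $b-a$, on applying the $\Gamma$-free condition to $(i_{a+1},j_{b-1})$, $(i_a,j_{b-1})$ and $(i_{a+1},j_b)$.

Attach to the chain the $r\times r$ matrix $M=(x_{i_aj_b})_{a,b}$, where $x_{ij}=0$ for $(i,j)\notin E$. The initial term of $\det M$ is $x_{i_1j_1}\cdots x_{i_rj_r}$. So the product $f$ of these determinants over all chains has $\ini(f)=\prod_{e\in E}x_e$.
\end{discussion}

Write $E_{\le e}=\{p\in E:p\le e\}$ and $E_{<e}=E_{\le e}\setminus\{e\}$. These sets are $\Gamma$-free, as is every down-set of $E$.

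\begin{lemma}\label{lem:det}
For $e=e_t$ as above, $\det M$ lies in $T_{E_{\le e}}$ but not in $T_{E_{<e}}$.
\end{lemma}

\begin{proof}
By \eqref{eq:hess}, the block of $M$ with $a\le t+1$ and $b\ge t$ consists of variables from $E_{\le e}$. It therefore has rank one over the domain $S/T_{E_{\le e}}$. Outside the block there are $r-t-1$ rows and $t-1$ columns. So $M$ has rank at most $1+(r-t-1)+(t-1)=r-1$ over this domain, and $\det M\in T_{E_{\le e}}$.

Suppose that $\det M\in T_{E_{<e}}$. By Lemma~\ref{lem:GB}, its initial term is divisible by the anti-diagonal monomial $x_{i_aj_a}x_{i_bj_b}$, $a<b$, of a minor of $E_{<e}$. The top of this minor is $(i_b,j_a)$. Thus $e_a\le(i_b,j_a)<e_t$, which is impossible because $e_1,\dots,e_{r-1}$ are pairwise incomparable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
We show that $T_F\in\MC_f$ for every down-set $F$ of $E$, by induction on $|F|$, starting from $T_\varnothing=0$. By Lemma~\ref{lem:GB}, $T_F=\sum_{e\in F}T_{E_{\le e}}$, so we may assume that $F=E_{\le e}$. By induction, $T_{E_{<e}}\in\MC_f$. If $e$ is not the top of a minor, then $T_F=T_{E_{<e}}$. Otherwise $e=e_t$ for some chain. By Lemma~\ref{lem:det}, a factor of $f$ lies in $T_F\setminus T_{E_{<e}}$, and the heights of these two primes differ by at most one. Lemma~\ref{lem:basic}(2) gives $T_F\in\MC_f$.
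\end{proof}

Theorems~\ref{thm:paths} and~\ref{thm:simple} together prove the theorem stated in the introduction.

\begin{remark}\label{rem:free}
The entries of $M$ with $a>b+1$ may be replaced by other variables or by zeros, provided that the diagonal still gives the initial term for an order as in Lemma~\ref{lem:GB}. Neither proof above uses these entries in any other way. Chains with $r=1$ may also be omitted from $f$.
\end{remark}

\section{Further Knutson collections of cells}\label{sec:more}

We now turn to the families of \cite[Sections 5 and 6]{KKV}. Denote a cell by its lower left vertex $(p,q)$, and call $p+q$ its \emph{level}. A \emph{run} of $\MP$ is a maximal sequence $(p,q),(p+1,q-1),\dots$ of cells of $\MP$. List the anti-diagonal vertices of its cells from left to right as $(i_1,j_1),\dots,(i_r,j_r)$, and form $\det(x_{i_aj_b})$, with $x_v=0$ for $v\notin V(\MP)$. Let $f_\MP$ be the product of these determinants over all runs. Up to variable factors and sign, this is the polynomial of \cite[Section 4]{KKV}. Its initial term for the lexicographic order of Section~\ref{sec:simple} is squarefree.

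Call $\MQ\subseteq\MP$ \emph{good} if $I_\MQ\in\MC_{f_\MP}$ and the inner minors of $\MQ$ form a Gr\"obner basis for this order. By comparing Hilbert functions, they then do so for every order that makes their anti-diagonal monomials initial. If $I_\MP$ is a sum of ideals of good subcollections, then $\MP$ is good, by the property of Gr\"obner bases recalled in Section~\ref{sec:prelim}.

\begin{proposition}\label{prop:good}
Let $\MQ$ be a union of runs of $\MP$ such that
\begin{equation}\label{eq:star}
(p,q+1),\ (p+1,q)\in\MQ\quad\Longrightarrow\quad(p,q)\in\MQ .
\end{equation}
Then $\MQ$ is good.
\end{proposition}

\begin{proof}
By \eqref{eq:star}, a cell belongs to $\MQ$ as soon as its top and right edges are edges of cells of $\MQ$. Working from the upper right corner, we see that a rectangle is an inner interval as soon as its top and right sides are edge intervals of $\MQ$. Number the maximal vertical edge intervals from left to right and the horizontal ones from bottom to top, breaking ties arbitrarily. Then the edge set of $G(\MQ)$ is $\Gamma$-free, and its minors are the inner minors of $\MQ$. Each arrow goes from the upper left to the lower right vertex of a cell, so the chains with $r\ge2$ correspond to the runs. Lemma~\ref{lem:GB} and Remark~\ref{rem:free} finish the proof.
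\end{proof}

Every ladder polyomino satisfies \eqref{eq:star}. For ladders, therefore, neither Theorem~\ref{thm:QSS} nor Theorem~\ref{thm:gamma} is needed.

A \emph{parallelogram polyomino} is the region between two north-east lattice paths that meet only at their common endpoints. Given two of them, $\MB\subseteq\MA$, let $\alpha$ and $\beta$ be the least and greatest levels in $\MB$. For $\MP=\MA\setminus\MB$, let $\MP^-$ consist of the cells of $\MP$ of level at most $\beta$, and $\MP^+$ of those of level at least $\alpha$.

\begin{theorem}\label{thm:more}
In each of the following cases, $I_\MP$ is Knutson and the inner minors form a Gr\"obner basis.
\begin{enumerate}
\item $\MP$ is thin and its runs have at most two cells. No cell has its lower right vertex at the upper left corner of a maximal inner interval, or its upper left vertex at the lower right corner of one.
\item $\MP=\MA\setminus\MB$ as above, and $I_\MP=I_{\MP^-}+I_{\MP^+}$.
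\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $J$ be a maximal inner interval, and let $g$ be the determinant of the run through a cell $C$ of $J$. If the run is $\{C\}$, then $g\in I_J$. If it is $\{C,D\}$, then by hypothesis $C\cap D$ is not a corner of $J$, so $J$ contains a cell adjacent to both $C$ and $D$. This cell and $C$ give a $2\times3$ or $3\times2$ block of the $3\times3$ matrix, and again $g\in I_J$. Since $\MP$ is thin, the cells of $J$ lie in different runs. Thus $J$ is good by Lemmas~\ref{lem:basic}(1) and~\ref{lem:GB}, and $I_\MP=\sum_JI_J$.

(2) Let $(p,q+1),(p+1,q)\in\MP^-$. Then $(p,q)$ lies in $\MA$ and has level less than $\beta$. It is not in $\MB$, because every cell of $\MB$ of level less than $\beta$ has its upper or right neighbour in $\MB$. So $\MP^-$ satisfies \eqref{eq:star} and is good. A half-turn preserves runs, their determinants and anti-diagonal monomials, so $\MP^+$ is good as well.
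\end{proof}

Case (1) is the class of \cite[Theorem 5.1]{KKV}. The primality of the polyominoes in it is deduced in \cite{KKV} from this Gr\"obner basis by quoting \cite{MRR}, and we have nothing to add to that step.

Case (2) contains \cite[Theorem 6.2]{KKV}, whose hypothesis is $I_\MP=I_{\MQ_1}+I_{\MQ_2}$. There $\MQ_1$ consists of the runs that precede, in an ordering by level, the last anti-diagonal of vertices meeting $\MB$. The cells of level $\beta+1$, if any, form a single run through the top vertex of $\MB$, so $\MQ_1\subseteq\MP^-$. Symmetrically, $\MQ_2\subseteq\MP^+$.

\begin{thebibliography}{99}

\bibitem{CN} C. Cisto and F. Navarra, \emph{Primality of closed path polyominoes}, arXiv:2006.13935.

\bibitem{CNU} C. Cisto, F. Navarra and R. Utano, \emph{Primality of weakly connected collections of cells and weakly closed path polyominoes}, arXiv:2106.02155.

\bibitem{CNU2} C. Cisto, F. Navarra and R. Utano, \emph{On Gr\"obner basis and Cohen--Macaulay property of closed path polyominoes}, Electron. J. Combin. 29 (2022), P3.54.

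\bibitem{CNV} C. Cisto, F. Navarra and D. Veer, \emph{Polyocollection ideals and primary decomposition of polyomino ideals}, arXiv:2302.08337.

\bibitem{CV} A. Conca and M. Varbaro, \emph{Square-free Gr\"obner degenerations}, Invent. Math. 221 (2020), 713--730.

\bibitem{DMNSV} A. De Stefani, J. Monta\~no, L. N\'u\~nez-Betancourt, L. Seccia and M. Varbaro, \emph{Ladder determinantal varieties and their symbolic blowups}, arXiv:2305.18167.

\bibitem{DN} R. Dinu and F. Navarra, \emph{Non-simple polyominoes of K\H{o}nig type and their canonical module}, arXiv:2210.12665.

\bibitem{HH} J. Herzog and T. Hibi, \emph{Finite distributive lattices, polyominoes and ideals of K\"onig type}, arXiv:2202.09643.

\bibitem{HQS} J. Herzog, A. A. Qureshi and A. Shikama, \emph{Gr\"obner bases of balanced polyominoes}, Math. Nachr. 288 (2015), 775--783.

\bibitem{HM} J. Herzog and S. Saeedi Madani, \emph{The coordinate ring of a simple polyomino}, Illinois J. Math. 58 (2014), 981--995.

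\bibitem{HKS} A. J. Hoffman, A. W. J. Kolen and M. Sakarovitch, \emph{Totally-balanced and greedy matrices}, SIAM J. Algebraic Discrete Methods 6 (1985), 721--730.

\bibitem{K} A. Knutson, \emph{Frobenius splitting, point-counting, and degeneration}, arXiv:0911.4941.

\bibitem{KKV} M. Koley, N. Kotal and D. Veer, \emph{Polyominoes and Knutson ideals}, arXiv:2411.16364.

\bibitem{L} A. Lubiw, \emph{Doubly lexical orderings of matrices}, SIAM J. Comput. 16 (1987), 854--879.

\bibitem{MRR} C. Mascia, G. Rinaldo and F. Romeo, \emph{Primality of polyomino ideals by quadratic Gr\"obner basis}, arXiv:2005.08758.

\bibitem{NQ} F. Navarra and A. A. Qureshi, \emph{Recent advances in the theory of polyomino ideals}, arXiv:2511.22778.

\bibitem{OH} H. Ohsugi and T. Hibi, \emph{Koszul bipartite graphs}, Adv. in Appl. Math. 22 (1999), 25--28.

\bibitem{Q} A. A. Qureshi, \emph{Ideals generated by 2-minors, collections of cells and stack polyominoes}, J. Algebra 357 (2012), 279--303.

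\bibitem{QSS} A. A. Qureshi, T. Shibuta and A. Shikama, \emph{Simple polyominoes are prime}, J. Commut. Algebra 9 (2017), 413--422.

\bibitem{S1} L. Seccia, \emph{Knutson ideals and determinantal ideals of Hankel matrices}, arXiv:2003.14232.

\bibitem{S2} L. Seccia, \emph{Knutson ideals of generic matrices}, arXiv:2101.06496.

\end{thebibliography}

\end{document}
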